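\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\lmc}{\unlhd}

\title{A short proof that multigraphs with\\small bonds are wqo by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kami\'nski, Raymond, and Trunck proved that edge contraction well-quasi-orders
the multigraphs with a bounded number of components and bonds of bounded order.
We give a short proof of their theorem, by a descent on minimal bad sequences
of rooted graphs. It uses no labels, no block decomposition, and no property
of 2-connected graphs.
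\end{abstract}

\section{Introduction}
\label{sec:intro}

A quasi-order is a \emph{well-quasi-order} (\emph{wqo}) if every infinite
sequence has a term that lies below some later term. The classical examples are
due to Higman~\cite{Higman} for words and to Kruskal~\cite{Kruskal} for trees.
Nash-Williams~\cite{NW} gave short proofs for both by considering a minimal
counterexample, and his method is the main tool of this note.

The minor relation is a wqo on all finite graphs~\cite{RS}. For finer relations
one usually has to restrict the class of graphs. Results of this kind were
obtained by Damaschke~\cite{Damaschke} for induced subgraphs, by
Ding~\cite{Ding} for subgraphs, and by Fellows, Hermelin, and
Rosamond~\cite{FHR} for several refinements of the minor relation.

Here graphs are finite and loopless, and may have parallel edges.
\emph{Contracting} an edge merges its ends, discards the resulting loops, and
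retains all other edges. We write $H\lmc G$, and call $H$ a \emph{contraction}
of $G$, if zero or more such steps turn $G$ into a graph isomorphic to $H$.
A \emph{bond} is an inclusion-minimal non-empty edge cut, and its \emph{order}
is its number of edges.

The edgeless graphs form an infinite antichain for $\lmc$, and so do the
connected graphs on two vertices. One must therefore bound both the number of
components and the order of the bonds, and this turns out to suffice. Let
$\mathcal{G}_{p,k}$ consist of the graphs with at most $p$ components in which
all bonds have order at most $k$.

\begin{theorem}[Kami\'nski, Raymond, and Trunck~\cite{KRT}]\label{t:main}
  The relation $\lmc$ is a wqo on $\mathcal{G}_{p,k}$, for all $p,k\in\N$.
\end{theorem}

The simplest earlier proof we know is that of~\cite{KRT}. It first reduces the
problem, following~\cite{FHR}, to 2-connected graphs labeled from an arbitrary
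wqo, by encoding in labels whatever hangs from a block. It then uses two
disjoint paths and a case analysis to show that deleting a largest bond of a
2-connected graph leaves only smaller bonds. (This is the cographic case of a
theorem of Seymour, see~\cite{DOO}.) It ends with an induction on $k$ over all
wqos of labels. There is also a matroid analogue: over a fixed finite field,
representable matroids with bounded circuits are wqo by restriction~\cite{DKO}.
Its dual does not yield Theorem~\ref{t:main}, since cycle matroids do not
distinguish between trees of the same size.

Our proof needs neither the reduction nor the lemma on largest bonds. We take a
minimal bad sequence of rooted graphs, cut off one component at a root in each
term, and take a new minimal bad sequence among the contractions of these
components. In a new term, either all the ends of the cut edges have merged, or
two of them are still distinct. In the first case the term is a proper
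contraction of an old term, which can happen only finitely often. In the second
case the bonds separating those two ends obey a smaller bound than before, and
we can descend.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:proof}
contains the proof.

\paragraph{Conclusion.}
Theorem~\ref{t:main} follows from Nash-Williams' argument (Lemma~\ref{l:mbs})
and one observation on bonds (Lemma~\ref{l:bond}). That observation is also
used, for a block of a graph with one vertex deleted, in the bound of
Bria\'nski, Joret, and Seweryn~\cite{BJS} on pathwidth in terms of bonds.
Recording the ends of a deleted bond, so that the two sides can be glued back,
is an idea from~\cite{KRT}. What we believe to be new is the descent described
above (Lemma~\ref{l:descent}).

\section{Preliminaries}
\label{sec:prelim}

A set $X\subseteq V(G)$ is \emph{connected} if it is non-empty and $G[X]$ is
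connected. The bonds of a connected graph $G$ correspond to the partitions of
$V(G)$ into two connected sets, called the \emph{sides}: the bond consists of
the edges between them. For distinct $s,t\in V(G)$, we let $b_G(s,t)$ be the
largest order of a bond that \emph{separates} $s$ and $t$, that is, has them on
different sides.

\begin{definition}
  A \emph{contraction map} from $G$ to $H$ is a function
  $f\colon V(G)\to V(H)$ such that:
  \begin{enumerate}[(C1)]
  \item the fiber $f^{-1}(v)$ is connected for each $v\in V(H)$;
  \item for distinct $u,v\in V(H)$, there are as many edges between $f^{-1}(u)$
    and $f^{-1}(v)$ in $G$ as between $u$ and $v$ in $H$.
  \end{enumerate}
\end{definition}

Such a map exists iff $H\lmc G$. Preimages of connected sets are connected.
Hence, when $G$ is connected, each bond of $H$ \emph{lifts} to a bond of $G$ of
the same order, whose sides are the preimages of the original sides.

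\paragraph{Quasi-orders.}
An infinite sequence $(x_i)_{i\in\N}$ in a quasi-order is \emph{bad} if there
are no $i<j$ with $x_i\preceq x_j$. Thus a wqo is a quasi-order without bad
sequences. The only outside result we need is the following standard
consequence of Ramsey's theorem.

\begin{proposition}[see {\cite[Section~12.1]{Diestel}}]\label{p:chain}
  Every infinite sequence in a wqo has an infinite non-decreasing subsequence.
\end{proposition}

\paragraph{Rooted graphs.}
A \emph{rooted graph} is a connected graph together with a non-empty finite list
of vertices, its \emph{roots}, in which repetitions are allowed. We only compare
rooted graphs whose lists have the same length. For these, contraction maps, and
hence $\lmc$, are subject to one more condition:
\begin{enumerate}[(C1)]\setcounter{enumi}{2}
\item for each index $a$, the $a$-th root of $G$ is sent to the $a$-th root
  of~$H$.
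\end{enumerate}
A contraction of $G$ is \emph{proper} if it has fewer vertices than $G$.

\begin{definition}
  A bad sequence of rooted graphs, all with the same number of roots, is
  \emph{minimal} if the class of all proper contractions of its terms is wqo.
\end{definition}

An infinite subsequence of a minimal bad sequence is again a minimal bad
sequence.

\section{Minimal bad sequences and bonds}
\label{sec:proof}

We begin with Nash-Williams' argument, in the form that we need.

\begin{lemma}\label{l:mbs}
  Given a bad sequence of rooted graphs, there is a minimal bad sequence
  consisting of contractions of its terms.
\end{lemma}

\begin{proof}
  Let $\mathcal{H}$ be the class of contractions of the given terms. Choose
  $G_0,G_1,\dots$ in turn, taking $G_i$ with as few vertices as possible such
  that $G_0,\dots,G_i$ begins a bad sequence in $\mathcal{H}$. Then $(G_i)$ is
  bad. Suppose that $(H_n)$ is a bad sequence in which each $H_n$ is a proper
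  contraction of some $G_{\varphi(n)}$. After dropping initial terms, we may
  assume that $i=\varphi(0)$ is the least value of $\varphi$. The sequence
  $G_0,\dots,G_{i-1},H_0,H_1,\dots$ is bad, because $G_j\lmc H_n$ with $j<i$
  would give $G_j\lmc G_{\varphi(n)}$ with $j<\varphi(n)$. This contradicts the
  choice of $G_i$.
\end{proof}

The next lemma provides the quantity that decreases.

\begin{lemma}\label{l:bond}
  Let $X\ni s$ and $Y\ni t$ be the sides of a bond of a connected graph $G$, and
  let $f$ be a contraction map from $G[Y]$ to a graph $H$. If $y,y'\in Y$ both
  have neighbors in $X$ and $f(y)\neq f(y')$, then
  \[ b_H(f(y),f(y'))<b_G(s,t). \]
\end{lemma}

\begin{proof}
  Lift a largest bond of $H$ separating $f(y)$ and $f(y')$ to a bond of $G[Y]$,
  with sides $Y_1$ and $Y_2$, where $t\in Y_2$. Each side contains one of
  $y,y'$, so each has a neighbor in $X$. Hence $X\cup Y_1$ and $Y_2$ are the
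  sides of a bond of $G$ separating $s$ and $t$. It contains the lifted bond
  and at least one more edge, between $X$ and $Y_2$.
\end{proof}

We now carry out the descent. Note that the number of roots is arbitrary in the
following statement.

\begin{lemma}\label{l:descent}
  Let $k\in\N$. There is no minimal bad sequence $(G_i)$ in which each $G_i$ has
  a root $s_i$ and a vertex $t_i\neq s_i$ with $b_{G_i}(s_i,t_i)\leq k$.
\end{lemma}

\begin{proof}
  Take a counterexample with $k$ least. Let $Y_i$ be the vertex set of the
  component of $G_i-s_i$ containing $t_i$, and let $X_i=V(G_i)\setminus Y_i$.
  Each other component of $G_i-s_i$ contains a neighbor of $s_i$, so $X_i$ is
  connected. Thus $X_i$ and $Y_i$ are the sides of a bond separating $s_i$ and
  $t_i$. List its edges as $s_iy_i^1,\dots,s_iy_i^d$, where $1\leq d\leq k$ and
  the vertices $y_i^a$ need not be distinct. By passing to a subsequence, we may
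  assume that the following do not depend on $i$: the number $d$, an index $c$
  such that $s_i$ is the $c$-th root, and the set of indices of the roots that
  lie in $X_i$.

  We turn the two sides into rooted graphs, starting from the list of roots
  of~$G_i$:
  \begin{itemize}
  \item $A_i$ is $G_i[X_i]$, where each root in $Y_i$ is replaced by $s_i$;
  \item $B_i$ is $G_i[Y_i]$, where each root in $X_i$ is replaced by $y_i^1$,
    and the $d$ \emph{new roots} $y_i^1,\dots,y_i^d$ are appended to the list.
  \end{itemize}

  Contracting $Y_i\cup\{s_i\}$ to one vertex shows that $A_i$ is a proper
  contraction of $G_i$. By minimality and Proposition~\ref{p:chain}, we may pass
  to a further subsequence in which $A_0\lmc A_1\lmc\cdots$. Then $(B_i)$ is
  bad. Indeed, suppose that $B_i\lmc B_j$ with $i<j$, and take the union of
  contraction maps from $A_j$ to $A_i$ and from $B_j$ to $B_i$. It sends $s_j$
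  to $s_i$ and each $y_j^a$ to $y_i^a$, so (C2) also holds across the bond. It
  satisfies (C3) because corresponding roots of $G_i$ and $G_j$ lie on
  corresponding sides. So $G_i\lmc G_j$, a contradiction.

  Lemma~\ref{l:mbs} now gives a minimal bad sequence $(H_n)$ of contractions of
  the graphs $B_i$. Call a term \emph{degenerate} if its $d$ new roots are all
  the same vertex. We claim that only finitely many terms are degenerate.

  Let $H$ be a degenerate term, let $f$ be a contraction map from some $B_i$ to
  $H$, and let $z=f(y_i^1)=\dots=f(y_i^d)$. Write $H^-$ for $H$ with the new
  roots removed from its list. Extend $f$ by sending all of $X_i$ to $z$. The
  enlarged fiber of $z$ is connected and contains both ends of every edge of
  the bond, and the roots in $X_i$ go to $f(y_i^1)$, as (C3) requires. So $H^-$
  is a proper contraction of $G_i$. Moreover, the removed roots are all copies
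  of the $c$-th root of $H^-$, so removing them does not affect comparisons
  between degenerate terms. Infinitely many degenerate terms would therefore
  give a bad sequence of proper contractions of the graphs $G_i$, contrary to
  the minimality of $(G_i)$. This proves the claim.

  Discard the degenerate terms. What remains is a minimal bad sequence in which
  each term $H$ has two new roots $u\neq v$. By Lemma~\ref{l:bond}, they satisfy
  $b_H(u,v)\leq k-1$. This contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Suppose that there is a bad sequence of connected graphs with all bonds of
  order at most $k$. It remains bad when we give each term one arbitrary root.
  Lemma~\ref{l:mbs} yields a minimal bad sequence of contractions of these
  graphs, and since bonds lift, their bonds also have order at most $k$. Each
  term has a vertex other than its root, as it would otherwise be a contraction
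  of the next term. This contradicts Lemma~\ref{l:descent}. So the connected
  graphs with all bonds of order at most $k$ are wqo.

  Any infinite sequence in $\mathcal{G}_{p,k}$ has an infinite subsequence whose
  terms all have the same number $q$ of components. Number the components of
  each term. Applying Proposition~\ref{p:chain} $q$ times, we obtain an infinite
  subsequence that is non-decreasing in each component, and hence non-decreasing
  for $\lmc$.
\end{proof}

\end{document}
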